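\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\HOM}{\mathit{Hom}}
\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\cart}{\mathit{Mod}_{\rm cart}(R)}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\barF}{\widetilde{\mathcal F}}
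\newcommand{\barC}{\widetilde{\mathcal C}}
\newcommand{\dgF}{\mathit{dg}\,\widetilde{\mathcal F}}
\newcommand{\dgC}{\mathit{dg}\,\widetilde{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Model structures for quasi-coherent sheaves on an Artin stack\\
via resolutions of a generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Estrada's theorem on the model structures induced by cotorsion pairs of cartesian modules, and of its two monoidal applications to Artin stacks. The resolutions of a single generator replace the Hill lemma, all cardinality estimates on complexes, and the injective model structure.
\end{abstract}

{\footnotesize{\it 2020 Mathematics Subject Classification.}
Primary 18N40; Secondary 14A20, 18G35, 18G80.}

{\footnotesize{\it Key words and phrases}: cotorsion pair, Grothendieck category, cartesian module, algebraic stack, monoidal model structure.}

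\section{Introduction}

In \cite[Theorem 7.2]{Est} Estrada starts from a cotorsion pair $(\F,\C)$ of cartesian modules which is cogenerated by a set, with $\F$ containing a generator and closed under kernels of epimorphisms. He proves that it induces an abelian model structure on unbounded complexes whose homotopy category is the derived category. From this he obtains a flat and a locally projective monoidal model structure for quasi-coherent sheaves on suitable Artin stacks \cite[Theorems 8.1 and 8.2]{Est}. We prove these three results again, as Theorems \ref{model}, \ref{flat} and \ref{vect}.

The difficult point is the completeness of the cotorsion pair whose left class is $\barF$, the class of exact complexes with cycles in $\F$. The proof in \cite{Est} extends \cite{Gil07} and \cite{EGPT}. It filters every complex of $\barF$ by small ones, using compatible Hill families in all degrees. The treatment in \cite[Theorem 4.22]{SS} also rests on such filtrations, which are supplied by \cite{StoHill}. The shortest route known to us is that of Yang and Liu \cite{YL} for modules and of \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 7.16]{Sto} for Grothendieck categories; see also \cite[Section 3]{Gil26}. It applies to all complete hereditary pairs, a generality we do not pursue. It builds the approximations by pullbacks and pushouts from dg-injective resolutions, so these have to be constructed first. That is done by bounding the size of subcomplexes, by accessibility, or by localizing from a module category; see \cite{Hov01,Ser,Bek} and the history in \cite{HPSV}. The direct construction proposed in \cite{YD} fails for general Grothendieck categories \cite{HPSV}.

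Our proof never decomposes an exact complex. Choose a generator $G$ with $\{G\}^\perp=\C$. Any map from $G$ to the cycles of an exact complex extends to a resolution of $G$ by sums of copies of $G$, and an explicit set of such resolutions suffices (Lemma \ref{key}). We apply the small object argument to this set. One splitting argument then identifies the resulting cotorsion pair, and gives completeness and compatibility together (Theorem \ref{pairs}). This argument, which occupies Section \ref{complete}, works in every Grothendieck category. The injective model structure is one of its special cases.

The closest earlier idea is the notion of descent structure of Cisinski and D\'eglise \cite{CD}, which is modelled on Verdier's hypercoverings. They build a model structure from a set of acyclic test complexes. For a general Grothendieck category they obtain that set from a model structure already provided by Smith's theorem, whereas here it is written down. Bounded above acyclic test complexes, selected by their size, occur in \cite{Stacks}. Our way of getting a set is to iterate a device from the proof of \cite[Proposition 2.7]{SS}, which the authors there trace to Gillespie. The splitting argument is the usual retract argument, as in \cite[Theorem 2.1.19]{Hov99}.

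For the applications to stacks we need only one closure lemma (Lemma \ref{closure}). It provides generators, and it shows that flat sheaves and vector bundles give cotorsion pairs cogenerated by sets. For vector bundles a dual basis replaces both Kaplansky's theorem and the Hill lemma. Apart from elementary homological algebra and descent, we quote the three general results of Section \ref{prelim}, all of which are also used in \cite{Est}.

\section{Generators for cartesian modules. The case of algebraic stacks}\label{gens}

Let $\D$ be a small category and $R$ a \emph{flat} presheaf of commutative rings on $\D$, so that $R(v)$ is flat over $R(w)$ for every arrow $v\to w$. A presheaf of $R$-modules $M$ is \emph{cartesian} if all the maps $R(v)\otimes_{R(w)}M(w)\to M(v)$ are isomorphisms. In the category $\cart$ of such modules, kernels, colimits and tensor products are computed at each $v$ separately. Hence it is abelian and has exact direct limits. We call $M$ \emph{flat}, or \emph{locally projective}, if every $M(v)$ is flat, or projective, over $R(v)$.

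An \emph{element} of $M$ is an element of $\bigsqcup_vM(v)$, and $|M|$ is the number of elements. Fix an infinite cardinal $\lambda$ which bounds every $|R(v)|$ and the number of arrows of $\D$. The next lemma is a form of the closure argument of Gabber and of Enochs and Estrada \cite{EE}.

\begin{lemma}\label{closure}
Let $M\in\cart$, and assign to each element $y$ of $M$ a set $\varphi(y)$ of at most $\lambda$ elements of $M$. Then each element $x$ lies in a cartesian submodule $N$ such that $|N|\le\lambda$ and $\varphi(y)\subseteq N$ for all $y\in N$.
\end{lemma}

\begin{proof}
For each $y\in M(v)$ and each arrow $a:v\to w$, choose a finite expression $y=\sum r_i\,M(a)(z_i)$ with $r_i\in R(v)$ and $z_i\in M(w)$, and add the $z_i$ to $\varphi(y)$. Starting from $\{x\}$, alternately adjoin the values of $\varphi$ and pass to the generated subpresheaf of $R$-modules. The union $N$ of these countably many stages is stable under $\varphi$, and $|N|\le\lambda$. The map $R(v)\otimes_{R(w)}N(w)\to N(v)$ is surjective by the choice of the $z_i$. It is injective because $R$ is flat and $M$ is cartesian.
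\end{proof}

\begin{corollary}\label{groth}
A full subcategory of $\cart$ closed under subobjects, quotients and direct sums is a Grothendieck category. In particular so is $\cart$.
\end{corollary}

\begin{proof}
It is abelian and cocomplete, with exact direct limits. Its objects $N$ with $|N|\le\lambda$ form a set up to isomorphism, and they generate by Lemma \ref{closure}.
\end{proof}

Algebraic stacks are understood in the sense of \cite{LMB}. A quasi-coherent sheaf on $\X$ is \emph{flat} (resp.\ a \emph{vector bundle}, possibly of infinite rank) if its module of sections over every affine scheme smooth over $\X$ is flat (resp.\ projective).

\begin{corollary}\label{stack}
For every algebraic stack $\X$, the category $\Qco(\X)$ is equivalent to a subcategory of some $\cart$ as in Corollary \ref{groth}. The equivalence is monoidal. Flat sheaves correspond to flat objects and vector bundles to locally projective objects.
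\end{corollary}

\begin{proof}
Let $(U_i)$ be a set of representatives of the affine schemes smooth over $\X$. Choose an \'etale cover of each algebraic space $U_i\times_\X U_j$ by affine schemes $W_{ijk}$. Let $\D$ have one object for each $U_i$ and one for each $W_{ijk}$. Its non-identity arrows are the projections $W_{ijk}\to U_i$ and $W_{ijk}\to U_j$. These are smooth, so $R=\mathcal O_\X$ is flat on $\D$. Taking sections is an exact monoidal functor $\Qco(\X)\to\cart$ that preserves direct sums.

A morphism between the images of $M$ and $M'$ amounts to maps $M|_{U_i}\to M'|_{U_i}$ whose pullbacks agree on all $W_{ijk}$, hence on $U_i\times_\X U_j$. By smooth descent it comes from a unique morphism $M\to M'$. Likewise, a cartesian submodule of the image of $M$ amounts to quasi-coherent subsheaves of the $M|_{U_i}$ whose pullbacks agree, and these descend to a subsheaf of $M$. So the functor is fully faithful and its essential image is closed under subobjects, hence under quotients. The last assertion holds by the choice of the $U_i$.
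\end{proof}

\section{Preliminaries on cotorsion pairs}\label{prelim}

Let $\B$ be a Grothendieck category. For a class $\U$ of objects, $\U^\perp$ and ${}^\perp\U$ are its right and left orthogonals with respect to $\Ext^1$. A \emph{cotorsion pair} is a pair $(\F,\C)$ with $\F^\perp=\C$ and $\F={}^\perp\C$. It is \emph{cogenerated} by $\U$ if $\C=\U^\perp$. It is \emph{complete} if every object $M$ fits into exact sequences $0\to C\to F\to M\to0$ and $0\to M\to C'\to F'\to0$ with $F,F'\in\F$ and $C,C'\in\C$. An object is \emph{$\U$-filtered} if it is the union of a continuous well-ordered chain of subobjects $M_\alpha$, with $M_0=0$ and each $M_{\alpha+1}/M_\alpha$ isomorphic to an object of $\U$. Direct sums and extensions are examples.

We use the following three results.

\begin{itemize}
\item[(E)] \emph{Eklof's lemma} \cite[Proposition 2.12]{SS}. Every class ${}^\perp\U$ is closed under filtrations and direct summands.

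\item[(S)] \emph{The small object argument}, in the form that goes back to \cite{ET}; see \cite[Corollary 2.15]{SS} or \cite[Theorem 5.16]{Sto}. If $\U$ is a set of objects which generates $\B$, then $({}^\perp(\U^\perp),\U^\perp)$ is a complete cotorsion pair. Its left class consists of the direct summands of $\U$-filtered objects.

\item[(H)] \emph{Hovey's correspondence} \cite[Theorem 2.2]{Hov02}. Let $\mathcal W$ be a class closed under direct summands and with the two-out-of-three property for short exact sequences. Suppose that $(\mathcal Q,\mathcal R\cap\mathcal W)$ and $(\mathcal Q\cap\mathcal W,\mathcal R)$ are complete cotorsion pairs. Then $\B$ has a model structure whose cofibrations (resp.\ trivial cofibrations) are the monomorphisms with cokernel in $\mathcal Q$ (resp.\ $\mathcal Q\cap\mathcal W$), and whose fibrations (resp.\ trivial fibrations) are the epimorphisms with kernel in $\mathcal R$ (resp.\ $\mathcal R\cap\mathcal W$).
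\end{itemize}

For $H\subseteq\Hom(G,A)$, let $\eps_H:G^{(H)}\to A$ be the map whose component at $h\in H$ is $h$. The following is the device from \cite{SS} mentioned in the introduction.

\begin{lemma}\label{refine}
Let $G$ be a generator of $\B$ and $q:E\to A$ an epimorphism. There is a subset $H\subseteq\Hom(G,A)$ such that $\eps_H$ is an epimorphism and factors through $q$.
\end{lemma}

\begin{proof}
Let $H$ consist of the maps that factor through $q$. Then $\eps_H$ factors through $q$. If $\pi:G^{(J)}\to E$ is an epimorphism, all components of the epimorphism $q\pi$ lie in $H$. So $\eps_H$ is an epimorphism.
\end{proof}

\section{Complete cotorsion pairs of complexes}\label{complete}

In this section and the next, $\A$ is a Grothendieck category, for instance $\cart$, and we assume:
\begin{itemize}
\item[$(*)$] $(\F,\C)$ is a cotorsion pair in $\A$ cogenerated by a set, and $\F$ contains a generator and is closed under kernels of epimorphisms.
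\end{itemize}
Let $G$ be the direct sum of that generator and of the objects of that set. By (E), $G$ is a generator, $G\in\F$ and $\{G\}^\perp=\C$.

Differentials lower degrees, $Z_nX$ denotes the $n$-cycles of $X$, and $\Sigma$ is the shift. We write $\HOM(X,Y)$ for the total Hom complex and $\E$ for the class of exact complexes. Following Gillespie \cite{Gil04}, put
\begin{align*}
\barF&=\{X\in\E:\ Z_nX\in\F\text{ for all }n\},\qquad
\barC=\{Y\in\E:\ Z_nY\in\C\text{ for all }n\},\\
\dgF&=\{X:\ X_n\in\F\text{ for all $n$, and $\HOM(X,Y)$ is exact for all }Y\in\barC\},\\
\dgC&=\{Y:\ Y_n\in\C\text{ for all $n$, and $\HOM(X,Y)$ is exact for all }X\in\barF\}.
\end{align*}
The sphere $S^nA$ is the object $A$ placed in degree $n$. The disk $D^nA$ is the identity of $A$ placed in degrees $n$ and $n-1$. The disks $D^nG$ generate the Grothendieck category $\Ch(\A)$.

We recall two elementary formulas \cite[Lemmas 3.1 and 2.1]{Gil04}. The exact functor $X\mapsto X_n$ has the exact adjoints $D^n$ and $D^{n+1}$, so
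\begin{equation}\label{disk}
\Ext^1(D^nA,Y)\cong\Ext^1(A,Y_n),\qquad \Ext^1(X,D^{n+1}A)\cong\Ext^1(X_n,A).
\end{equation}
If $X$ has terms in $\F$ and $Y$ has terms in $\C$, then every extension of $\Sigma^nX$ by $Y$ splits degreewise, so
\begin{equation}\label{homotopy}
\Ext^1(\Sigma^nX,Y)\cong H_{n-1}\HOM(X,Y).
\end{equation}
The right side is the group of homotopy classes of chain maps $\Sigma^{n-1}X\to Y$. The class $\barF$ is stable under shifts, its members have terms in $\F$, and it contains all disks on objects of $\F$. The same holds for $\barC$ and $\C$. Thus \eqref{disk} and \eqref{homotopy} give
\begin{equation}\label{dg}
\dgF={}^\perp\barC,\qquad \dgC=\barF^\perp.
\end{equation}

We begin with the easy one of the two induced pairs. This part is due to Gillespie \cite{Gil04,Gil07}.

\begin{lemma}\label{spheres}
Let $\cS=\{S^nG,\,D^nG: n\in\mathbb Z\}$.
\begin{enumerate}
\item[(a)] $\cS^\perp=\barC=\{Y:\ Y_n\in\C\text{ for all $n$, and $\Hom(G,Y)$ is exact}\}$.
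\item[(b)] $(\dgF,\barC)$ is a complete cotorsion pair, and $\dgF$ consists of the direct summands of complexes filtered by the spheres $S^nG$.
\item[(c)] $\dgF$ contains $S^nF$ for all $F\in\F$, and $\barF\subseteq\dgF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first and third classes coincide by \eqref{disk} and \eqref{homotopy}. If $Y\in\barC$ and $F\in\F$, then $\Hom(F,-)$ preserves the exact sequences $0\to Z_nY\to Y_n\to Z_{n-1}Y\to0$. So $\Hom(F,Y)$ is exact, in particular for $F=G$. Conversely, let $Y$ be in the third class. Then $\Hom(G,Y_n)\to\Hom(G,Z_{n-1}Y)$ is onto for all $n$. As $G$ is a generator, $Y$ is exact. The same surjectivity shows that $\Ext^1(G,Z_nY)$ embeds in $\Ext^1(G,Y_n)=0$. Hence $Y\in\barC$.

(b) This follows from (a), \eqref{dg} and (S), since a disk is an extension of two spheres.

(c) We have just seen that $\Hom(F,Y)$ is exact for $Y\in\barC$, so $S^nF\in\dgF$. A complex $X\in\barF$ has the subcomplex $\bigoplus_nS^n(Z_nX)$ with quotient $\bigoplus_nS^n(Z_{n-1}X)$. Hence $X\in\dgF$ by (E).
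\end{proof}

\begin{definition}
A \emph{standard resolution} is an exact complex
\[
P:\quad\cdots\longrightarrow G^{(H_1)}\longrightarrow G^{(H_0)}\longrightarrow G\longrightarrow0,\qquad P_0=G,
\]
in which, for each $n\ge0$, $H_n$ is a subset of $\Hom(G,Z_nP)$ and the differential $P_{n+1}=G^{(H_n)}\to Z_nP\subseteq P_n$ is $\eps_{H_n}$. We denote by $\T$ the collection of all shifts of standard resolutions.
\end{definition}

Once kernels and direct sums are chosen, $P$ is determined by the sequence $H_0,H_1,\dots$, and at each stage there is only a set of choices. So $\T$ is a set. It contains the disks $D^nG$ up to isomorphism: take $H_0=\{1_G\}$ and $H_n=\emptyset$ for $n>0$.

\begin{lemma}\label{key}
If $Y$ is exact, every morphism $f_0:G\to Z_0Y$ is the degree zero component of a chain map $f:P\to Y$ from a standard resolution.
\end{lemma}

\begin{proof}
Suppose that $P$ and $f$ are constructed up to degree $n\ge0$. Then $f_n$ maps $Z_nP$ into $Z_nY$, and we form the pullback
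\[
E=Z_nP\times_{Z_nY}Y_{n+1}.
\]
Since $Y$ is exact, $E\to Z_nP$ is an epimorphism. Lemma \ref{refine} gives an epimorphism $\eps_{H_n}:G^{(H_n)}\to Z_nP$ which factors through $E$. Take it as the next differential, and let $f_{n+1}$ be the composite $G^{(H_n)}\to E\to Y_{n+1}$.
\end{proof}

\begin{theorem}\label{pairs}
The pairs $(\dgF,\barC)$ and $(\barF,\dgC)$ are complete cotorsion pairs, cogenerated by $\cS$ and $\T$ respectively. Moreover $\dgF\cap\E=\barF$ and $\dgC\cap\E=\barC$.
\end{theorem}

\begin{proof}
The first pair was treated in Lemma \ref{spheres}. Put $\cL={}^\perp(\T^\perp)$. As the set $\T$ contains the disks $D^nG$, the pair $(\cL,\T^\perp)$ is a complete cotorsion pair by (S).

\smallskip\noindent
\emph{Step 1: $\cL\subseteq\barF$.} A standard resolution has $Z_0P=G$ and exact sequences $0\to Z_{n+1}P\to G^{(H_n)}\to Z_nP\to0$. Since $\F$ is closed under kernels of epimorphisms, $\T\subseteq\barF$. Let $(X_\alpha)$ be a $\T$-filtration of a complex $X$. Direct limits are exact, so $X$ and all the $X_\alpha$ are exact. The functor $Z_n$ preserves directed unions and short exact sequences of exact complexes, so $(Z_nX_\alpha)$ is an $\F$-filtration of $Z_nX$. By (E), $X$ and its direct summands lie in $\barF$. The claim follows from (S).

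\smallskip\noindent
\emph{Step 2: $\T^\perp\cap\E=\barC$.} The inclusion $\supseteq$ holds because $\T\subseteq\barF\subseteq\dgF={}^\perp\barC$. Conversely, let $Y\in\T^\perp\cap\E$. Its terms lie in $\C$ by \eqref{disk}. Any $f_0:G\to Z_0Y$ extends to a chain map $f:P\to Y$ as in Lemma \ref{key}, and $f$ is null-homotopic by \eqref{homotopy}. Since $P_{-1}=0$, a homotopy $s$ satisfies $f_0=d\,s_0$. Thus $\Hom(G,Y)$ is exact in degree $0$. The same applies to every shift of $Y$, so $Y\in\barC$ by Lemma \ref{spheres}(a).

\smallskip\noindent
\emph{Step 3: $\dgF\cap\E\subseteq\cL$.} Given $X\in\dgF\cap\E$, choose an exact sequence $0\to Y\to L\to X\to0$ with $L\in\cL$ and $Y\in\T^\perp$. Both $L$ and $X$ are exact, hence so is $Y$. By Step 2, $Y\in\barC$. So the sequence splits and $X\in\cL$.

\smallskip
Together with Lemma \ref{spheres}(c), this gives $\cL\subseteq\barF\subseteq\dgF\cap\E\subseteq\cL$. The three classes are therefore equal, and $\T^\perp=\barF^\perp=\dgC$ by \eqref{dg}. The last assertion is now Step 2.
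\end{proof}

\section{Model category structures on complexes}

\begin{theorem}\label{model}
Let $\A$ be $\cart$, or any Grothendieck category, and let $(\F,\C)$ satisfy $(*)$. Then $\Ch(\A)$ has a cofibrantly generated abelian model structure in which:
\begin{enumerate}
\item the weak equivalences are the homology isomorphisms;
\item the cofibrations (resp.\ trivial cofibrations) are the monomorphisms with cokernel in $\dgF$ (resp.\ $\barF$);
\item the fibrations (resp.\ trivial fibrations) are the epimorphisms with kernel in $\dgC$ (resp.\ $\barC$).
\end{enumerate}
In particular its homotopy category is the derived category $\mathbf D(\A)$.
\end{theorem}

\begin{proof}
Theorem \ref{pairs} and (H), with $\mathcal W=\E$, give a model structure satisfying (2) and (3). Factor a map $f$ as a trivial cofibration $i$ followed by a fibration $p$. The map $i$ is both a weak equivalence and a homology isomorphism. So $f$ has either property exactly when $\ker p$ is exact. This proves (1).

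Cofibrant generation follows in the standard way. Let $V$ be the direct sum of the complexes in $\cS$ (resp.\ $\T$); it is a generator of $\Ch(\A)$. Let $I_V$ consist of $0\to V$ and of the inclusions $\ker\eps_H\to V^{(H)}$, where $H\subseteq\Hom(V,V)$ and $\eps_H$ is an epimorphism. These maps are cofibrations (resp.\ trivial cofibrations), and their domains are small, like all objects of a Grothendieck category. Suppose that $p$ has the right lifting property with respect to $I_V$. Then $p$ is an epimorphism, and every map $\ker\eps_H\to\ker p$ extends to $V^{(H)}$. By Lemma \ref{refine}, every extension of $V$ by $\ker p$ is obtained by pushout along such a map, so it splits. Hence $p$ is a trivial fibration (resp.\ a fibration).
\end{proof}

We also give a direct proof of the case of Gillespie's criterion \cite[Theorem 5.1]{Gil07} that we need.

\begin{proposition}\label{monoidal}
Let $\A\subseteq\cart$ be as in Corollary \ref{groth} and closed under tensor products. Suppose that $(\F,\C)$ satisfies $(*)$, and that $\F$ consists of flat objects, contains $R$ and is closed under tensor products. Then the model structure of Theorem \ref{model} is monoidal.
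\end{proposition}

\begin{proof}
The tensor product of complexes preserves colimits in each variable, so it is closed by the adjoint functor theorem. Its unit $S^0R$ is cofibrant by Lemma \ref{spheres}(c). It remains to check the pushout-product axiom. Note that a short exact sequence of complexes whose quotient has flat terms stays exact after tensoring with any complex.

Let $X\in\dgF$. We claim that $X\otimes-$ preserves both $\E$ and $\dgF$. By Lemma \ref{spheres}(b) we may assume that $X$ is filtered by spheres $S^nG$. Then $X\otimes Y$ is filtered by shifts of $G\otimes Y$. If $Y$ is exact, so is $G\otimes Y$. If $Y\in\dgF$, then $G\otimes Y$ is a direct summand of a complex filtered by spheres $S^m(G\otimes G)$, so it lies in $\dgF$. Both classes are closed under filtrations, and the claim follows.

Now let $i:A\to B$ and $j:K\to L$ be cofibrations with cokernels $X$ and $Y$. Their pushout-product
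\[
(A\otimes L)\amalg_{A\otimes K}(B\otimes K)\longrightarrow B\otimes L
\]
is the identity on the subcomplex $A\otimes L$ of both sides. On the quotients it induces the monomorphism $X\otimes j$. So it is a monomorphism with cokernel $X\otimes Y$. By the claim this cokernel lies in $\dgF$, and it is exact if $X$ or $Y$ is.
\end{proof}

\section{The derived category of an Artin stack}

Let $\X$ be an algebraic stack. We regard $\Qco(\X)$ as a subcategory of $\cart$ by Corollary \ref{stack}. For schemes, the filtrations in the next lemma are found in \cite{EE,EGPT}. In the flat case we follow the purity argument of \cite{BEE}. The other case is a variation on Kaplansky's closure argument \cite{Kap}.

\begin{lemma}\label{classes}
Let $\F$ be the class of flat sheaves, or the class of vector bundles, in $\Qco(\X)$. Every $M\in\F$ is filtered by objects $N\in\F$ with $|N|\le\lambda$. If $\F$ contains a generator, then $(\F,\F^\perp)$ satisfies $(*)$ and the other hypotheses of Proposition \ref{monoidal}.
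\end{lemma}

\begin{proof}
The class $\F$ contains $R$ and is closed under filtrations, direct summands, kernels of epimorphisms and tensor products, because this is true for flat and for projective modules over each $R(v)$.

\emph{Flat sheaves.} Let $M\ne0$ be flat. For $y\in M(v)$ and each finitely generated ideal $I\subseteq R(v)$ with $y\in IM(v)$, choose a finite expression $y=\sum r_iz_i$ with $r_i\in I$. Let $\varphi(y)$ be the set of all these $z_i$. Lemma \ref{closure} gives a subobject $N\ne0$ with $|N|\le\lambda$ and $N(v)\cap IM(v)=IN(v)$ for all $v$ and $I$. As $M(v)$ is flat, this says that $\Tor_1(R(v)/I,M(v)/N(v))=0$. So $M/N$ is flat, and hence so is $N$. Now define a continuous chain with $M_0=0$ by taking $M_{\alpha+1}/M_\alpha$ to be such a subobject of $M/M_\alpha$. At limit ordinals $M/M_\alpha$ is a direct limit of flat objects, hence flat. So the construction continues until it reaches $M$.

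\emph{Vector bundles.} Choose a dual basis of each $M(v)$, that is, elements $e_i\in M(v)$ and linear forms $f_i$ such that $y=\sum_if_i(y)e_i$ for all $y\in M(v)$, with almost all $f_i(y)$ zero. Put $\varphi(y)=\{e_i:f_i(y)\ne0\}$, and call a subobject \emph{stable} if it is stable under $\varphi$. Since $\varphi(y+y')\subseteq\varphi(y)\cup\varphi(y')$, sums of stable subobjects are stable. If $N$ is stable, then for each $i$ either $f_i$ vanishes on $N(v)$ or $e_i\in N(v)$. So the pairs $(e_i,f_i)$ of the first kind induce a dual basis of $M(v)/N(v)$, and $M/N\in\F$.

Well-order the elements of $M$ as $(x_\alpha)$. By Lemma \ref{closure} there are stable subobjects $N_\alpha$ with $x_\alpha\in N_\alpha$ and $|N_\alpha|\le\lambda$. The subobjects $M_\alpha=\sum_{\beta<\alpha}N_\beta$ form a continuous chain which exhausts $M$. The factor $M_{\alpha+1}/M_\alpha$ is a quotient of $N_\alpha$, so it has at most $\lambda$ elements. It is also the kernel of the epimorphism $M/M_\alpha\to M/M_{\alpha+1}$, so it lies in $\F$.

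In either case, let $\U$ consist of a generator in $\F$ and of representatives of the $N\in\F$ with $|N|\le\lambda$. We have shown that $\F$ is the class of direct summands of $\U$-filtered objects. By (S), $(\F,\U^\perp)$ is a cotorsion pair, and it is cogenerated by $\U$.
\end{proof}

The stack $\X$ has \emph{enough flats} if every quasi-coherent sheaf is a quotient of a flat one. By \cite[Theorem 3.5.5]{Gro} this holds for geometric stacks, that is, quasi-compact stacks with affine diagonal.

\begin{theorem}\label{flat}
If $\X$ has enough flats, then $\Ch(\Qco(\X))$ has a monoidal model structure with homotopy category $\mathbf D(\Qco(\X))$. It is described by (1)--(3) of Theorem \ref{model}, where $\F$ is the class of flat sheaves and $\C=\F^\perp$ is the class of cotorsion sheaves.
\end{theorem}

\begin{proof}
A flat sheaf that maps onto a generator is a generator. Apply Lemma \ref{classes}, Theorem \ref{model} and Proposition \ref{monoidal}.
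\end{proof}

As in \cite{Est}, the \emph{resolution property} means that the direct limits of locally free sheaves of finite type map onto all quasi-coherent sheaves.

\begin{theorem}\label{vect}
If $\X$ has the resolution property, then $\Ch(\Qco(\X))$ has a monoidal model structure with homotopy category $\mathbf D(\Qco(\X))$. It is described by (1)--(3) of Theorem \ref{model}, where $\F$ is the class of vector bundles and $\C=\F^\perp$.
\end{theorem}

\begin{proof}
A direct limit is a quotient of the direct sum of its terms. So some direct sum of locally free sheaves of finite type maps onto a generator. This sum is a vector bundle and a generator, and we conclude as in Theorem \ref{flat}.
\end{proof}

\medskip\noindent
{\bf Remarks:}
\begin{enumerate}
\item The assumption of pointwise affine stabilizers in \cite[Theorem 8.2]{Est} is not needed for Theorem \ref{vect}.

\item The equality $\dgC=\T^\perp$ is an explicit test for fibrancy. A complex $Y$ is fibrant if and only if its terms lie in $\C$ and $\HOM(P,Y)$ is exact for every standard resolution $P$.

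\item By Baer's criterion, the cotorsion pair formed by all objects and the injective objects of a Grothendieck category is cogenerated by the quotients of a generator. It therefore satisfies $(*)$. So the argument above also proves the existence of the injective model structure \cite{Bek,Hov01}, and with it that of dg-injective resolutions.
\end{enumerate}

\end{document}
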